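\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\st}{\operatorname{st}}
\newcommand{\up}[1]{{\uparrow^{#1}}}
\newcommand{\Child}{\textnormal{\textsc{Child}}}
\newcommand{\Merge}{\textnormal{\textsc{Merge}}}
\newcommand{\Visit}{\textnormal{\textsc{Visit}}}
\newcommand{\Initial}{\textnormal{\textsc{Initial}}}
\newcommand{\nil}{\mathbf{nil}}
\SetKwProg{Proc}{procedure}{}{}

\begin{document}

\title[Finding avoiders and counting occurrences by merging trees]{Finding Pattern Avoiders and Counting Pattern Occurrences by Merging Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

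\begin{abstract}
Let $\Pi$ be a set of permutation patterns, none longer than $k$.
Kuszmaul proved that the $\Pi$-avoiders of length at most $n$ can be
listed in time $O(|S_{\le n-1}(\Pi)|\cdot k+|S_n(\Pi)|)$. He also
proved that time $O(n!\,k)$ suffices to count the occurrences of $\Pi$
in every member of $S_n$, and that $O(n!)$ suffices for one pattern.

We give short proofs of these theorems and of their space-efficient
versions. One depth-first search, which builds a labeled tree on
demand at each permutation it visits, gives both the first and the
second bound. It never computes a deletion, a standardization, or an
inverse, and it meets the space bounds without modification. The third
bound follows from a naive list algorithm and the convergence of
$\sum_r 5^r/r!$.
\end{abstract}

\maketitle

\section{Introduction}

Many results on permutation patterns begin as computer experiments.
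For a set $\Pi$ of patterns, a \emph{$\Pi$-hit} in a permutation
$\tau$ is a subsequence whose letters are in the same relative order
as those of some member of $\Pi$. Thus $1423$ has two $132$-hits,
namely $142$ and $143$. The permutations of length $n$ without
$\Pi$-hits are said to \emph{avoid} $\Pi$, and they form the set
$S_n(\Pi)$. Two computations come up constantly.

\begin{center}
\textbf{The avoiders problem (PPA):} List, or count by length, the
permutations of length at most $n$ that avoid $\Pi$.
\end{center}

\begin{center}
\textbf{The counting problem (PPC):} Report the number of $\Pi$-hits
in every permutation of length at most $n$.
\end{center}

Testing one permutation for one pattern is NP-complete \cite{BBL}.
Nevertheless, Kuszmaul \cite{K} showed that both problems take very
little time per permutation. If no pattern is longer than $k$, his
algorithms list the avoiders in time
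$O(|S_{\le n-1}(\Pi)|\cdot k+|S_n(\Pi)|)$, and count them in time
$O(|S_{\le n-1}(\Pi)|\cdot k)$ and space $O(n^k)$
\cite[Theorems 4.6 and 6.4]{K}. They solve PPC in time $O(n!\,k)$ and
space $O(n^{k+1}k)$, and both factors of $k$ disappear for a single
pattern. The bound of $O(k)$ time per permutation holds on any downset
\cite[Sections 5 and 6]{K}.

Subsequent work has had other goals. Conway and Guttmann \cite{CG}
computed distributions of hits for short patterns, and Bodirsky and
Elsheikh \cite{BE} studied the delay in listing $S_n(\Pi)$ for a fixed
$\Pi$. We know of no earlier simplification of Kuszmaul's proofs.

Those proofs obtain information about a permutation by deleting each
of its largest letters in turn and looking up the results. Most of the
work lies in making this affordable. A deletion takes constant time
only with the help of the inverse permutation, so inverses are
maintained. Complete inverses are too slow for the final PPA bound, so
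they are replaced by partial ones. The lookup tables are too large, so
each algorithm is reorganized to process blocks of descendants.
Finally, the blocks for PPA are partitioned in order to recover the
running time.

In this paper we prove all of the bounds above without any of these
four steps (Theorems \ref{thmavoid}, \ref{thmcount}
and \ref{thmsingle}). We attach a labeled tree to each permutation,
and show that the tree of a child is a merge of its parent's tree with
one of that tree's subtrees. A depth-first search then evaluates the
merges on demand. Each permutation belongs to $O(k)$ of the stored
trees, which bounds the time. Only the trees along the current branch
are kept, which bounds the space. For PPC, the space comes out as
$O(n^{k+1})$ for every $\Pi$.

Several ingredients have earlier sources. Our labels are Kuszmaul's
numbers $P_i$, indexed differently, and the identity we prove for them
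is \cite[Proposition 5.3]{K}. Our masks are a variant of his extension
maps, and the step of repeating one bit is his. So is the idea that
partial hits of a single pattern are rare enough to give a convergent
sum. Updating a set of forbidden continuations one letter at a time is
the idea behind Brzozowski's derivatives \cite{B}, which are evaluated
lazily in \cite{MDS}. Partial hits of particular patterns are tracked
in a similar way by the functional equations of \cite{NZ,NaZ}. What we
add is the merge, its evaluation on demand, and the list algorithm for
one pattern. The proofs use no outside results.

Section \ref{secprelim} fixes notation and the model of computation.
Section \ref{sectrees} introduces the trees and their merges.
Section \ref{secppa} solves PPA, and Section \ref{secppc} solves PPC.
Section \ref{secconclusion} closes with two questions.

\section{Preliminary Definitions}\label{secprelim}

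We regard a permutation in $S_n$ as a word on the letters
$[n]=\{1,\dots,n\}$. Patterns are nonempty, but it is convenient to
include the empty permutation $\varepsilon$ in
$S_{\le n}=S_0\cup\dots\cup S_n$ and in its set of avoiders
$S_{\le n}(\Pi)$. Throughout, $n\ge2$, and all patterns in $\Pi$ have
length at most $k$. Patterns longer than $n$ play no role, so we take
$1\le k\le n$.

\begin{defn}
If $u$ is a word with distinct letters, its \emph{standardization}
$\st(u)$ is the permutation whose letters are in the same relative
order. A \emph{downset} is a nonempty set of permutations that
contains the standardization of every subsequence of each of its
members.
\end{defn}

Both $S_{\le n}$ and $S_{\le n}(\Pi)$ are downsets.

\begin{defn}
For $\tau\in S_m$ and $c\in[m+1]$, the \emph{$c$-th child}
$\tau\up{c}$ results from inserting the letter $m+1$ so that it
occupies position $c$.
\end{defn}

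\begin{ex}
The children of $12$ are, in order, $312$, $132$ and $123$.
\end{ex}

This arranges all permutations in the usual generating tree, with root
$\varepsilon$. The descendants of $\tau\in S_m$, among which we count
$\tau$ itself, are the permutations in which the letters $1,\dots,m$
spell $\tau$.

We use the model of computation of \cite{K}. A permutation of length
at most $n$, packed one letter per block of bits, fits in $O(1)$
machine words, and space is measured in words. Arithmetic, shifts and
bitwise operations take constant time. So do \textbf{popcount}, which
counts the $1$-bits of a word, and \textbf{ctz}, which locates the
lowest one. In particular, a letter can be inserted or removed at a
known position with $O(1)$ shifts. Hash tables take linear space and
constant time per operation, and $\Pi$ is supplied as a hash table.

\section{Hit Trees and Their Merges}\label{sectrees}

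In this section we define the tree attached to a permutation, and
describe how it changes when we pass to a child.

\begin{defn}
Let $\tau\in S_m$. The \emph{hit tree} $H(\tau)$ is the tree of
descendants of $\tau$, in which each node $\rho$ is labeled by the
number of $\Pi$-hits in $\rho$ that use every letter greater than $m$.
We write $H(\tau)[\rho]$ for the subtree rooted at $\rho$.
\end{defn}

\begin{ex}
Let $\Pi=\{132\}$. The node $1423$ has label $0$ in $H(1)$, label $1$
in $H(12)$, and label $2$ in $H(123)$.
\end{ex}

Three facts can be read off from the definition.
\begin{enumerate}
\item[(H1)] The label of the root of $H(\tau)$ is the number of
  $\Pi$-hits in $\tau$.
\item[(H2)] In $H(\varepsilon)$, the members of $\Pi$ have label $1$,
  and all other nodes have label $0$.
\item[(H3)] In any hit tree, the nodes at depth greater than $k$ have
  label $0$, since a hit has at most $k$ letters.
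\end{enumerate}

Say that a labeled tree has \emph{order} $\ell$ if it is shaped like
the tree of descendants of a member of $S_\ell$, so that each node at
depth $d$ has $\ell+d+1$ ordered children. For such a tree $A$, let
$A_c$ be the subtree at the $c$-th child of the root.

\begin{defn}
Let $A$ and $B$ have orders $\ell$ and $\ell-1$, and let $x\in[\ell]$.
The \emph{merge} $A+_xB$ is the tree of order $\ell$ whose root label
is the sum of the root labels of $A$ and $B$, and whose subtrees are
given recursively by
\begin{equation}\label{eqmerge}
(A+_xB)_c=
\begin{cases}
A_c+_{x+1}B_c & \text{if } c\le x,\\
A_c+_{x}B_{c-1} & \text{if } c>x.
\end{cases}
\end{equation}
\end{defn}

One should think of $x$ as the position of a letter that is present in
$A$ and absent from $B$.

\begin{prop}\label{propmerge}
Let $\sigma\in S_m$ be a child of $\tau$, and let $\rho$ be a
descendant of $\sigma$. Let $x$ be the position of $m$ in $\rho$, and
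let $\rho'$ be obtained from $\rho$ by deleting $m$ and standardizing.
Then
\begin{equation}\label{eqsub}
H(\sigma)[\rho]=H(\tau)[\rho]+_xH(\tau)[\rho'].
\end{equation}
In particular, $H(\tau\up{c})=H(\tau)_c+_cH(\tau)$.
\end{prop}

\begin{proof}
Consider the hits in $\rho$ that use every letter greater than $m$.
Those that also use $m$ are counted by the label of $\rho$ in
$H(\tau)$, and the others by the label of $\rho'$ in $H(\tau)$. So the
two sides of \eqref{eqsub} have the same root label.

Now replace $\rho$ by $\rho\up{c}$. If $c\le x$, the new letter lands
to the left of $m$, so $x$ becomes $x+1$ and $\rho'$ becomes
$\rho'\up{c}$. If $c>x$, it lands to the right of $m$, so $x$ is
unchanged and $\rho'$ becomes $\rho'\up{c-1}$. These are the two cases
of \eqref{eqmerge}. Hence the $c$-th subtrees of the two sides of
\eqref{eqsub} are the two sides of \eqref{eqsub} for $\rho\up{c}$, and
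all labels agree by induction on depth. The last assertion is the case
$\rho=\sigma$.
\end{proof}

\section{PPA in Time $O(k)$ per Avoider}\label{secppa}

For PPA we only need to know which labels vanish, and one integer can
record this for all the children of a node.

\begin{defn}
The \emph{mask} $\mu(A)$ of a tree $A$, or of its root, is the sum of
$2^{c-1}$ over those $c$ for which the root of $A_c$ has a nonzero
label. We call the bit of value $2^{c-1}$ the $c$-th bit.
\end{defn}

If $\tau$ avoids $\Pi$, then any hit in $\tau\up{c}$ uses the new
letter. Therefore
\begin{equation}\label{eqactive}
\tau\up{c}\text{ avoids }\Pi
\quad\Longleftrightarrow\quad
\text{the $c$-th bit of $\mu(H(\tau))$ is $0$.}
\end{equation}
Since labels are nonnegative, \eqref{eqmerge} says that the mask of
$A+_xB$ is found by repeating the $x$-th bit of $\mu(B)$ and taking
the bitwise \emph{or} with $\mu(A)$. This is the constant-time
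computation
\begin{equation}\label{eqmask}
\mu(A+_xB)=\mu(A)\ \vee\ \bigl(\mu(B)\bmod 2^x\bigr)\ \vee\
2^x\bigl\lfloor \mu(B)/2^{x-1}\bigr\rfloor .
\end{equation}

\begin{ex}
Let $\Pi=\{132\}$ and $\tau=3412$, and write masks with the first bit
on the left. Then $\mu(H(\tau))=01010$ and $\mu(H(\tau)_3)=011000$.
The hit tree of $\tau\up{3}=34512$ thus has mask
$011000\vee010010=011010$. The children of $34512$ that avoid $132$
are accordingly $634512$, $345612$ and $345126$.
\end{ex}

Algorithm \ref{algsearch} searches a downset $D\subseteq S_{\le n}$
depth-first, carrying the hit tree of the current permutation. It
creates a \emph{record} for a node of a hit tree only when that node
is first requested. A record holds the depth of the node, a hash table
of the children created so far, and a \emph{value}, which in this
section is the mask. There are two constructors.
\begin{itemize}
\item $\Initial(\rho)$ creates the record for the node $\rho$ of
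  $H(\varepsilon)$. It stores $\rho$ and computes the value from (H2).
\item $\Merge(A,B,x,d)$ creates a record of depth $d$ for the root of
  $A+_xB$. It stores $x$ and pointers to the records $A$ and $B$, and
  computes the value from theirs by \eqref{eqmask}.
\end{itemize}
Records are created only down to a depth $h$ beyond which all values
are zero. A node at depth $h+1$ is represented by $\nil$, which has
value $0$. For masks, (H3) allows us to take $h=k-1$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\Proc{$\Child(N,c)$}{
  \lIf{$N$ has depth $h$}{\Return{$\nil$}}
  \If{$N[c]$, the $c$-th child of $N$, has not been created}{
    \eIf{$N$ was created by $\Initial(\rho)$}{
      $N[c]:=\Initial(\rho\up{c})$\;
    }{
      let $A,B,x,d$ be the data stored in $N$\;
      \lIf{$c\le x$}{$N[c]:=\Merge(\Child(A,c),\Child(B,c),x+1,d+1)$}
      \lElse{$N[c]:=\Merge(\Child(A,c),\Child(B,c-1),x,d+1)$}
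    }
  }
  \Return{$N[c]$}\;
}
\BlankLine
\Proc{$\Visit(\tau,N)$}{
  report $\tau$ and the value of $N$\;
  \ForEach{$c$ with $\tau\up{c}\in D$}{
    $\Visit(\tau\up{c},\ \Merge(\Child(N,c),N,c,0))$\;
  }
  free $N$ and the records of its descendants\;
}
\BlankLine
$\Visit(\varepsilon,\Initial(\varepsilon))$\;
\caption{\textbf{MergeSearch}}
\label{algsearch}
\end{algorithm}

\begin{lem}\label{lemsearch}
Algorithm \ref{algsearch} reports each $\tau\in D$ once, together with
the value of the root of $H(\tau)$. Apart from computing values in
$\Initial$ and listing the positions $c$ in $\Visit$, it takes time
$O((h+1)|D|)$ and space $O(n^{h+1})$.
\end{lem}

\begin{proof}
A downset contains the parent of each of its nonempty members, so each
$\tau\in D$ is visited once. The procedure $\Child$ transcribes
\eqref{eqmerge}, so by Proposition \ref{propmerge} and induction, the
record passed along with $\tau$ represents $H(\tau)$. The pointers
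$A,B$ of a record lead into the hit tree of the parent permutation,
whose visit has not yet ended, so they are valid. For a record at
depth $d$ they lead to depths $d+1$ and $d$. Since $\Child$ follows
them only when $d<h$, it is never applied to $\nil$.

Every node that is requested lies in $D$. Indeed, this is true of the
requests made by $\Visit$. A request for $\rho$ can trigger only
requests for the nodes $\rho$ and $\rho'$ of \eqref{eqsub}, and
$\rho\in D$ implies $\rho'\in D$.

A permutation lies at depth at most $h$ in at most $h+1$ hit trees,
and it receives at most one record in each. So at most $(h+1)|D|$
records are ever created or freed. Each call to $\Child$ supplies one
of the first two arguments of a call to $\Merge$, so there are at most
two such calls per record. This proves the time bound.

At any moment, records exist only for the hit trees of the at most
$n+1$ permutations whose visits are in progress. Since
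$D\subseteq S_{\le n}$, each of these trees has at most
$1+n+\dots+n^h\le2n^h$ records. The recursion has depth $O(n)$. This
proves the space bound.
\end{proof}

\begin{thm}\label{thmavoid}
Let $\Pi$ be a set of patterns of length at most $k$. The numbers
$|S_1(\Pi)|,\dots,|S_n(\Pi)|$ can be found in time
$O(|S_{\le n-1}(\Pi)|\cdot k)$, and $S_{\le n}(\Pi)$ can be listed in
time $O(|S_{\le n-1}(\Pi)|\cdot k+|S_n(\Pi)|)$. Both computations use
space $O(n^k)$, excluding the output.
\end{thm}

\begin{proof}
Run Algorithm \ref{algsearch} with $D=S_{\le n-1}(\Pi)$ and $h=k-1$.
There are at most $|D|$ calls $\Initial(\rho)$, and each finds its
mask with $|\rho|+1\le k$ lookups in $\Pi$. When $|\tau|<n-1$, the
positions needed by $\Visit(\tau,N)$ are, by \eqref{eqactive}, the
zeros among the first $|\tau|+1$ bits of the mask of $N$. Applying
\textbf{ctz} to the complement extracts them in constant time each.
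By Lemma \ref{lemsearch}, we list $D$ in time $O(k|D|)$ and space
$O(n^k)$.

When $|\tau|=n-1$, the same zeros give the children of $\tau$ in
$S_n(\Pi)$. We either count them with one \textbf{popcount}, or output
them in constant time each.
\end{proof}

\begin{rem}
To list only the avoiders in a downset $E$ with a constant-time
membership test, skip the children outside $E$. The search then runs
on the downset $D=E\cap S_{\le n-1}(\Pi)$ and takes time $O(n|D|)$.
\end{rem}

\section{Counting Hits in Every Permutation}\label{secppc}

The same search solves PPC if its records hold labels instead of
masks.

\begin{thm}\label{thmcount}
Let $\Pi$ be a set of patterns of length at most $k$. The number of
$\Pi$-hits in every member of $S_{\le n}$ can be reported in time
$O(n!\,k)$ and space $O(n^{k+1})$. For a downset
$D\subseteq S_{\le n}$ whose members are given along with their
inverses, the corresponding task takes time $O(|D|\cdot k)$.
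\end{thm}

\begin{proof}
Let the value of a record be its label. Then $\Merge$ performs one
addition, of numbers at most $2^n$, and $\Initial$ performs one lookup
in $\Pi$. By (H3) we may take $h=k$. The proof of
Lemma \ref{lemsearch} applies unchanged, and by (H1) the reported
values are the numbers of hits.

It remains to list the positions in $\Visit$. For $D=S_{\le n}$, which
has $O(n!)$ members, we use every position as long as $|\tau|<n$. For
any other $D$, we first make one pass through its nonempty members. We
read the position $c$ of the largest letter from the given inverse,
remove that letter, and file $c$ under the resulting parent in a hash
table. This takes time $O(|D|)$.
\end{proof}

For a single pattern, we can discard the trees as well. We write a
permutation from left to right using its actual letters, and keep a
list of the words that would complete a hit.

\begin{thm}\label{thmsingle}
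Let $\pi\in S_k$. The number of $\pi$-hits in every member of
$S_{\le n}$ can be reported in time $O(n!)$ and space $O(n^{k+1})$,
with constants independent of $k$.
\end{thm}

\begin{proof}
Since $\sum_{m\le n}m!=O(n!)$, it is enough to treat $S_n$. Whenever
$pu$ is a word of distinct letters from $[n]$, let $w_p(u)$ be the
number of subsequences $q$ of $p$, possibly empty, with
$\st(qu)=\pi$. We want $w_\tau(\varepsilon)$ for each $\tau\in S_n$.
For a letter $a$, a subsequence of $pa$ either omits $a$ or ends with
it, so
\begin{equation}\label{eqwords}
w_{pa}(u)=w_p(u)+w_p(au).
\end{equation}

Search the prefixes $p$ depth-first, keeping for each the list of
words $u$ with nonzero weight $w_p(u)$. The list for $p=\varepsilon$
has one word of weight $1$ for each $k$-subset of $[n]$, and is built
in time $O(n2^n)$. By \eqref{eqwords}, the list for $pa$ is obtained
from the list for $p$ as follows. Copy the words that do not contain
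$a$. Copy the words that begin with $a$, omitting that letter. Then
combine equal words, adding their weights.

Suppose that $p$ leaves $r$ letters unused. A word on its list has the
same relative order as a suffix of $\pi$, so it is determined by its
set of letters. The list therefore has at most $2^r$ words. Even if we
find equal words by comparing all pairs, we produce the lists for all
$r$ choices of $a$ in time $O((r+1)^24^r)=O(5^r)$. There are $n!/r!$
such prefixes, so the total time is at most a constant multiple of
\[
\sum_{r=0}^n\frac{n!}{r!}\,5^r\le e^5\,n!.
\]
At most $n+1$ lists are held at once, and each occupies space
$O\bigl(\sum_{j\le k}(j+1)\binom nj\bigr)$. This is $O(n^k)$, because
$\binom nj\le n^k/j!$ for $j\le k$.
\end{proof}

\begin{ex}
Let $\pi=132$ and $n=4$. As we write $1423$, the list changes as
follows:
\[
\{132,142,143,243\}\xrightarrow{\,1\,}\{32,42,43,243\}
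\xrightarrow{\,4\,}\{32,2,3\}\xrightarrow{\,2\,}\{\varepsilon,3\}
\xrightarrow{\,3\,}\{\varepsilon\}.
\]
The last step combines two copies of $\varepsilon$, so the final
weight is $2$.
\end{ex}

\begin{rem}
A permutation in $S_n$ has at most
$\sum_{j\le k}\binom nj\le\min(2^n,2n^k)$ hits. An array of counters
therefore tallies $S_n$ by number of hits within the time and space
bounds of Theorems \ref{thmcount} and \ref{thmsingle}.
\end{rem}

\section{Conclusion}\label{secconclusion}

For an arbitrary set of patterns, the time and space bounds for both
PPA and PPC come from evaluating the identity
$H(\tau\up{c})=H(\tau)_c+_cH(\tau)$ on demand. Our aim has been a
short proof, and we make no claim about practical speed relative to
the implementations in \cite{K}.

Two questions seem natural. Can the factor $k$ be removed from
Theorem \ref{thmcount} on $S_{\le n}$ for every $\Pi$? And can the
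time bound of Theorem \ref{thmavoid} be achieved in space polynomial
in $n$, $k$ and $|\Pi|$?

\end{document}
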